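\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pt}{\mbox{\sf P}}
\newcommand{\BPP}{\mbox{\sf BPP}}
\newcommand{\NC}{\mbox{\sf NC}}
\newcommand{\NP}{\mbox{\sf NP}}
\newcommand{\coNP}{\mbox{\sf coNP}}
\newcommand{\sct}{\mbox{Sparse-CIT}}
\newcommand{\qct}{\mbox{Quotient-CIT}}
\newcommand{\sdiv}{\mbox{Sparse-DIV}}

\title{Cyclotomic Identity Testing for Quotients\\ and the Hardness of Sparse Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the sparse divisibility problem: given $f,g\in\Z[x]$ as lists of terms,
with coefficients and exponents in binary, decide whether $g$ divides $f$.
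It is a long-standing question whether this can be done in polynomial time.
We show that it cannot, assuming the exponential time hypothesis (ETH).
Specifically, we reduce unsatisfiability of a 3-CNF formula with $m$ clauses to sparse
divisibility in time $2^{O(m^{2/3}\log m)}$.
Under ETH, inputs of size $s$ therefore require time
$2^{\Omega((\log s/\log\log s)^{3/2})}$ infinitely often.
The hard instances are cyclotomic identity tests: they ask whether an exact quotient of two
sparse polynomials vanishes at all $n$-th roots of unity.
For this test we determine the optimal dependence on $n$ under ETH, which is
$n^{\Theta(1/\log\log n)}$.
Finally, we transfer the lower bound to divisibility of integers that are given as signed
sums of powers of two.
\end{abstract}

\section{Introduction}\label{sec:intro}

Divisibility is among the most basic questions that one can ask about two polynomials.
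For polynomials in dense representation it is settled by long division.
In sparse representation the degree can be exponential in the length of the input, and so can
the number of terms of the quotient and the remainder.
Already the cyclotomic divisors then lead to a non-trivial problem, namely identity testing in
cyclotomic fields. This paper studies how far the efficient algorithms for that problem can be
extended towards arbitrary sparse divisors.

A polynomial $f=\sum_{i=1}^t c_ix^{e_i}\in\Z[x]$ is in \emph{sparse representation} if it is
given by the list of pairs $(c_i,e_i)$, with all integers written in binary.
Its \emph{size} is the length of this list in bits.
We write $\zeta_n=e^{2\pi i/n}$ and consider the following three problems, in which all input
polynomials are in sparse representation.

In the \emph{\sct} problem we are given $f$ and $n$, and we ask whether $f(\zeta_n)=0$.
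Equivalently, we ask whether the $n$-th cyclotomic polynomial divides $f$.

In the \emph{\qct} problem we are given non-zero $f$ and $h$, with the promise that $h$
divides~$f$, together with an integer $n$ and its prime factorisation.
We ask whether the polynomial $f/h$ vanishes at \emph{every} $n$-th root of unity, primitive
or not.

In the \emph{\sdiv} problem we are given $f$ and $g$, and we ask whether $g$ divides $f$.
All divisors constructed below are monic, so it does not matter whether divisibility is
understood over $\Z$ or over a field of characteristic zero.

Note that {\qct} is a special case of {\sdiv}: take $g=(x^n-1)h$.

The problem {\sct} was introduced by Plaisted~\cite{plaisted84}.
It was solved in polynomial time by Cheng, Tarasov and Vyalyi~\cite{ctv}, and placed in {\NC} by
Balaji, Perifel, Shirmohammadi and Worrell~\cite{bpsw}.
The status of {\sdiv} has been much less clear.
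Plaisted~\cite{plaisted77,plaisted84} proved that several neighbouring problems are {\NP}-hard,
including whether $x^n-1$ fails to divide a \emph{product} of sparse polynomials, and whether
two sparse polynomials have a common root.
His reductions do not apply to divisibility of one sparse polynomial by another.
Grigoriev, Karpinski and Odlyzko~\cite{gko} showed that {\sdiv} is in {\coNP} under the extended
Riemann hypothesis.
Davenport and Carette~\cite[Challenge~3]{dc} asked for either a polynomial-time algorithm or a
hardness proof; see also~\cite{roche,ggp}.
To our knowledge, no evidence against a polynomial-time algorithm over $\Z$ has been given
before.

Our main result is an unconditional reduction.

\begin{restatable}{theorem}{theoreduction}\label{theo:reduction}
There is a deterministic algorithm that, given a 3-CNF formula $\Phi$ with $m$ clauses, runs in
time $2^{O(m^{2/3}\log m)}$ and outputs $f,g\in\Z[x]$ in sparse representation, with $g$ monic,
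such that $g$ divides $f$ if and only if $\Phi$ is unsatisfiable.
\end{restatable}

A polynomial-time algorithm for {\sdiv} would thus solve 3-SAT in time $2^{O(m^{2/3}\log m)}$.
This is far below what the exponential time hypothesis (ETH) allows.
We recall ETH and its randomised and nondeterministic versions in Section~\ref{sec:pre}.

\begin{restatable}{theorem}{theolower}\label{theo:lower}
Assuming ETH, {\sdiv} cannot be solved in time
\[ 2^{o\left((\log s/\log\log s)^{3/2}\right)} \]
on inputs of size $s$. In particular, it is not in {\Pt}.
Under randomised ETH and nondeterministic ETH, respectively, the same bound holds for
bounded-error and for nondeterministic algorithms, so that {\sdiv} is not in {\BPP} and not in
{\NP}.
\end{restatable}

The idea of the reduction is as follows. Following Plaisted, we let the $n$-th roots of unity
encode truth assignments. It is easy to write down a sparse polynomial $Z$ whose value at such
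a root is a small non-negative integer, equal to zero exactly when $\Phi$ is satisfied.
For a suitable $\varphi$, the polynomial $\varphi(Z)$ is then non-zero exactly at the satisfying
assignments. However, it has too many terms, because it mixes monomials from all the clauses.
We therefore split the clauses into $r$ groups, with polynomials $Z_1,\ldots,Z_r$, and replace
$\varphi(Z)$ by a \emph{divided difference} $\varphi[Z_1,\ldots,Z_r]$.
This polynomial also mixes all the clauses, but we never write it down.
It is the quotient of two determinants, and in each term of these determinants at most one of
the $Z_i$ is raised to a high power.
Both determinants have subexponentially many terms when $r$ is about $m^{1/3}$.

Varying $r$ gives lower bounds in terms of other parameters.
The second item below shows that the problem remains hard when the divisor has far fewer terms
than the dividend.

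\begin{restatable}{theorem}{theoparam}\label{theo:param}
Write $s$ for the size of the input, $D$ for the larger of the degrees of $f$ and $g$, and $t$
for the number of terms of $g$. Assuming ETH, {\sdiv} cannot be solved
\begin{enumerate}
\item in time $s^{O(1)}\cdot D^{o(1/\log\log D)}$, nor
\item in time $s^{O(1)}\cdot 2^{2^{(\log t)^{1/4}}}$.
\end{enumerate}
\end{restatable}

All our hard instances are instances of {\qct}, so the difficulty lies entirely at the roots of
unity. For this problem the lower bound is tight.

\begin{restatable}{theorem}{theoquot}\label{theo:quot}
The {\qct} problem can be solved deterministically in time $s^{O(1)}\cdot n^{O(1/\log\log n)}$
on inputs of size $s$.
Assuming ETH, it cannot be solved in time $s^{O(1)}\cdot n^{o(1/\log\log n)}$.
\end{restatable}

As an application, we show in Section~\ref{sec:integers} that the bounds of
Theorem~\ref{theo:lower} also hold for divisibility of integers with few non-zero signed binary
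digits.

We emphasise that our reduction takes subexponential time rather than polynomial time.
It rules out a polynomial-time algorithm under ETH, but it does not prove that {\sdiv} is
{\coNP}-hard. Nor does it say anything about divisors without cyclotomic factors, which form the
fallback case of the challenge in~\cite{dc}.

\subsection{Related work}\label{sec:related}

Divisibility can be tested efficiently when the divisor has small degree
(see Lenstra~\cite{lenstra}), or when the quotient has few terms~\cite{ggp,ns}.
Filaseta, Granville and Schinzel~\cite{fgs} compute the greatest common divisor of two sparse
polynomials, one of which has no cyclotomic factor, in time quasi-linear in the logarithm of
the degree when the number of terms and the coefficients are bounded.

On the side of hardness, Karpinski and Shparlinski~\cite{ks} treat square-freeness.
Recent papers of Cao et al.\ treat the computation of greatest common
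divisors~\cite{cao-gcd} and irreducibility over $\Z$~\cite{cao-irr}.
Closest to our problem, Cao, Qiu, Huang, Feng and Gao~\cite{cao-ff} prove that sparse
divisibility over \emph{finite fields} is {\coNP}-hard.
Positive characteristic differs from our setting in an essential respect: in characteristic $p$
the $p$-th power of a sparse polynomial is equally sparse, and nothing of the kind holds
over~$\Z$.

Our construction borrows two ideas.
The encoding of assignments by roots of unity is due to Plaisted~\cite{plaisted84}; the clause
polynomials that we use are, up to scaling, those of~\cite{cao-gcd}.
The use of alternating determinants to obtain quotients that are superpolynomially denser than
the dividend comes from the recent preprint~\cite{gaps}.
That paper exhibits, in characteristic zero, multivariate polynomials with
$2^{\Theta(k^2\log k)}$ terms that have a factor with $2^{\Theta(k^3)}$ terms.
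It suggested the present construction, and its exponents match ours.
Density alone does not give hardness, as the example $(x^N-1)/(x-1)$ shows.
The contribution of this paper is to make such a quotient compute the indicator function of the
satisfying assignments of a formula, and to deduce the complexity lower bounds.

Finally, the polynomial $\varphi(Z)$ above is a linear combination of powers of a single sparse
polynomial. For sums of such powers, Balaji et al.~\cite{bpsw} test vanishing at the single
point $\zeta_n$ in polynomial time, assuming the generalised Riemann hypothesis.
The hardness in our instances comes from having to consider all $n$-th roots of unity at once.

\section{Preliminaries}\label{sec:pre}

Logarithms are to base $2$. We write $\mu_n$ for the set of complex $n$-th roots of unity.
For $f\in\Z[x]$, let $\|f\|_0$ be the number of its terms and $\|f\|_1$ the sum of the absolute
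values of its coefficients. Both quantities are subadditive and submultiplicative.
Sums and products of two polynomials in sparse representation can be computed in time
polynomial in their sizes.

In a 3-CNF formula each clause has between one and three literals.
We may assume that the literals of a clause are on distinct variables and that every variable
occurs in some clause. A formula with $m$ clauses then has at most $3m$ variables.
We also assume that $m\geq 2$.

The \emph{exponential time hypothesis}~\cite{ip} states that, for some $\delta>0$, no
deterministic algorithm decides unsatisfiability of 3-CNF formulas on $v$ variables in time
$O(2^{\delta v})$. \emph{Randomised ETH} and \emph{nondeterministic ETH} (cf.~\cite{cgimps})
make the same assertion for bounded-error algorithms and for nondeterministic algorithms,
respectively. We use the sparsification lemma of Impagliazzo, Paturi and Zane.

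\begin{theorem}[\cite{ipz}]\label{theo:sparsify}
For every $\varepsilon>0$ there are a constant $C$ and a deterministic algorithm with the
following property. Given a 3-CNF formula $\Phi$ on $v$ variables, the algorithm runs in time
$2^{\varepsilon v}v^{O(1)}$ and outputs at most $2^{\varepsilon v}$ 3-CNF formulas, each with at
most $Cv$ clauses, whose disjunction is equivalent to $\Phi$.
\end{theorem}

\begin{corollary}\label{cor:eth}
Under each of the three hypotheses, no algorithm of the corresponding kind decides
unsatisfiability of 3-CNF formulas with $m$ clauses in time $2^{o(m)}$.
\end{corollary}
\begin{proof}
Suppose there were such an algorithm. Run it on each formula produced by
Theorem~\ref{theo:sparsify}, and accept if all of them are unsatisfiable.
In the randomised case, repeat each run $O(v)$ times and take the majority answer.
The total time is $2^{\varepsilon v+o(v)}$, and $\varepsilon>0$ is arbitrary.
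\end{proof}

Next we recall divided differences (see, e.g.,~\cite{deboor}), in a form that allows the nodes
to coincide. Let $\varphi\in\Z[u]$, let $r\geq1$, and let $z_1,\ldots,z_r$ be indeterminates.
Division with remainder by the monic polynomial $\prod_{i=1}^r(u-z_i)$ gives
\begin{equation}\label{eq:division}
\varphi(u)=Q(u)\prod_{i=1}^r(u-z_i)+\sum_{k=0}^{r-1}R_ku^k ,
\end{equation}
where $R_0,\ldots,R_{r-1}$ and the coefficients of $Q$ lie in $\Z[z_1,\ldots,z_r]$.
The \emph{divided difference} of $\varphi$ is the polynomial
\[ \varphi[z_1,\ldots,z_r]:=R_{r-1}\in\Z[z_1,\ldots,z_r]. \]
For example, $\varphi[z_1]=\varphi(z_1)$ and
$\varphi[z_1,z_2]=(\varphi(z_2)-\varphi(z_1))/(z_2-z_1)$.

\begin{proposition}\label{prop:dd}
Put $V:=\prod_{j<k}(z_k-z_j)$, and let $V_i$ be the same product taken over the pairs $j<k$ with
$j,k\neq i$. Then
\begin{equation}\label{eq:alternant}
V\cdot\varphi[z_1,\ldots,z_r]=\sum_{i=1}^r(-1)^{r+i}\,\varphi(z_i)\,V_i .
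\end{equation}
Moreover, for all $b_1,\ldots,b_r\in\C$, distinct or not, $\varphi[b_1,\ldots,b_r]$ is the
coefficient of $u^{r-1}$ in the remainder of $\varphi$ modulo $\prod_{i=1}^r(u-b_i)$.
\end{proposition}
\begin{proof}
Let $M$ be the $r\times r$ matrix whose $i$-th row is
$(1,z_i,\ldots,z_i^{r-2},\varphi(z_i))$.
Setting $u=z_i$ in~\eqref{eq:division} gives $\varphi(z_i)=\sum_{k=0}^{r-1}R_kz_i^k$.
After subtracting multiples of the other columns, the last column of $M$ thus becomes
$(R_{r-1}z_i^{r-1})_i$. By the Vandermonde identity, $\det M=R_{r-1}V$.
Expanding $\det M$ along its last column instead gives the right-hand side
of~\eqref{eq:alternant}.

For the second claim, substitute $b_i$ for $z_i$ in~\eqref{eq:division}.
The divisor stays monic of degree $r$, so the result is again a division with remainder.
\end{proof}

\section{A Subexponential Reduction to \sdiv}\label{sec:reduction}

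In this section we prove Theorem~\ref{theo:reduction}.
Fix a 3-CNF formula $\Phi$ with $m$ clauses on variables $X_1,\ldots,X_v$, and fix an integer
$r$ with $1\leq r\leq m$. The reduction is shown in Figure~\ref{fig:reduction}.
All implied constants are absolute; in particular they do not depend on $r$.

\begin{figure}[t]
\begin{center}
\begin{tabular}{rp{.88\textwidth}}
\hline
\multicolumn{2}{c}{\bf Reduction from 3-CNF Unsatisfiability}\\
\hline
& {\bf Input:} A 3-CNF formula $\Phi$ with $m$ clauses and $v$ variables, and an integer
  $1\leq r\leq m$.\\ \hline
& {\bf Output:} An instance $(f,h,n)$ of {\qct}, and $g=(x^n-1)h$.\\ \hline
1: & Let $p_1,\ldots,p_v$ be the first $v$ primes. Set $n:=p_1\cdots p_v$, $P:=p_v$,
     $w:=\lceil m/r\rceil$ and $q:=wP^3$.\\[2pt]
2: & Partition the clauses into groups $G_1,\ldots,G_r$ of at most $w$ clauses each. Set
     \[ Z_i:=x^{(i+2)n}-1+\sum_{C\in G_i}U_C \qquad (1\leq i\leq r), \]
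     where $U_C$ is the clause polynomial of Section~\ref{sec:clauses}.\\[2pt]
3: & Set $\varphi(u):=u^{r-1}\prod_{b=1}^{q}(u-b)^r$.\\[4pt]
4: & Compute in sparse representation
     \[ h:=V(Z_1,\ldots,Z_r),\qquad
        f:=\sum_{i=1}^r(-1)^{r+i}\varphi(Z_i)\,V_i(Z_1,\ldots,Z_r),\qquad g:=(x^n-1)h, \]
     with $V$ and $V_i$ as in Proposition~\ref{prop:dd}.\\
\hline
\end{tabular}
\caption{The reduction to {\qct} and {\sdiv}}
\label{fig:reduction}
\end{center}
\end{figure}

By Chebyshev's estimate we have $P=m^{O(1)}$. Hence
\begin{equation}\label{eq:params}
q=m^{O(1)},\qquad d:=\deg\varphi=r-1+rq=m^{O(1)},\qquad n\leq P^{3m}=2^{O(m\log m)} .
\end{equation}

\subsection{Clauses at Roots of Unity}\label{sec:clauses}

To $\zeta\in\mu_n$ we associate the assignment under which $X_j$ is true if and only if
$\zeta^{n/p_j}=1$. We say that $\zeta$ satisfies a clause, or a formula, if this assignment
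does. Every assignment arises in this way. Indeed, if $e$ is the product of those $p_j$ for
which $X_j$ is to be true, then $\zeta=\zeta_n^e$ has $\zeta^{n/p_j}=\zeta_{p_j}^e$, which equals
$1$ precisely when $p_j$ divides $e$.

For $1\leq j\leq v$ define
\[ T_j:=\sum_{k=0}^{p_j-1}x^{kn/p_j} . \]
For $\zeta\in\mu_n$ the number $\zeta^{n/p_j}$ is a $p_j$-th root of unity.
Hence $T_j(\zeta)=p_j$ if $X_j$ is true, and $T_j(\zeta)=0$ otherwise.
Associate the polynomial $p_j-T_j$ with the literal $X_j$, and the polynomial $T_j$ with the
literal $\neg X_j$. In both cases the value at $\zeta$ is $0$ if the literal is true and $p_j$ if
it is false. The \emph{clause polynomial} $U_C$ is the product of the polynomials associated
with the literals of $C$.

\begin{proposition}\label{prop:groups}
For $1\leq i\leq r$, the polynomial $Z_i$ in Line~2 has the following properties.
\begin{enumerate}
\item For all $\zeta\in\mu_n$ we have $Z_i(\zeta)\in\{0,1,\ldots,q\}$, and $Z_i(\zeta)=0$ if and
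only if $\zeta$ satisfies every clause in $G_i$.
\item $Z_i$ is monic of degree $(i+2)n$, with $\|Z_i\|_0\leq q+2$ and $\|Z_i\|_1\leq 8q+2$.
\item If $\psi\in\Z[u]$ has degree at most $d$ then $\|\psi(Z_i)\|_0\leq m^{O(m/r)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For Item~1, the value $U_C(\zeta)$ is zero if $\zeta$ satisfies $C$, and otherwise it is a
positive integer that is at most $P^3$. The group $G_i$ has at most $w$ clauses, and
$x^{(i+2)n}-1$ vanishes on~$\mu_n$.

For Item~2, the polynomial associated with a literal has degree less than $n$, at most $P$
terms, and $1$-norm at most $2P$. So $\deg U_C<3n\leq(i+2)n$, $\|U_C\|_0\leq P^3$ and
$\|U_C\|_1\leq 8P^3$. Now sum over the clauses of $G_i$.

For Item~3, let $J$ be the set of indices of the variables that occur in $G_i$, so that
$|J|\leq 3w$. Put $y_0:=x^n$ and $y_j:=x^{n/p_j}$ for $j\in J$.
By its definition, $Z_i$ is a polynomial in these $|J|+1$ monomials, of degree at most
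$\Delta:=\max(P,r+2)$ in each of them.
Hence $\psi(Z_i)$ is a polynomial in the same monomials, of degree at most $d\Delta$ in each.
It follows that
\[ \|\psi(Z_i)\|_0\leq(d\Delta+1)^{3w+1} . \]
Since $d\Delta=m^{O(1)}$ and $1\leq w\leq 2m/r$, this is at most $m^{O(m/r)}$.
\end{proof}

Note that the exponent in Item~3 is governed by the number of variables in the group.
The degree of $\psi$ only enters the base.

\subsection{The Quotient}

The polynomial $\varphi$ in Line~3 vanishes to order $r$ at $1,\ldots,q$, but only to order
$r-1$ at $0$. Its divided difference can therefore detect that all $r$ nodes are zero.
Put
\[ c:=\left((-1)^q\,q!\right)^r\neq0 . \]

\begin{proposition}\label{prop:and}
For $b_1,\ldots,b_r\in\{0,1,\ldots,q\}$ we have
\[
\varphi[b_1,\ldots,b_r]=
\begin{cases}
c & \text{if } b_1=\cdots=b_r=0,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{proposition}
\begin{proof}
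We use the second claim of Proposition~\ref{prop:dd}. Put $\Pi:=\prod_{i=1}^r(u-b_i)$.
If all the $b_i$ are zero then $\Pi=u^r$, and the remainder of $\varphi$ modulo $\Pi$ is
$cu^{r-1}$. Otherwise $0$ is a root of $\Pi$ of multiplicity at most $r-1$, and every other root
of $\Pi$ lies in $\{1,\ldots,q\}$ and has multiplicity at most $r$.
Then $\Pi$ divides $\varphi$, and the remainder is zero.
\end{proof}

\begin{proposition}\label{prop:quotient}
The polynomial $h$ in Line~4 is monic and $f=ah$ for some non-zero $a\in\Z[x]$.
For all $\zeta\in\mu_n$,
\[
a(\zeta)=
\begin{cases}
c & \text{if $\zeta$ satisfies $\Phi$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{proposition}
\begin{proof}
The $Z_i$ are monic and have strictly increasing degrees.
So each factor $Z_k-Z_j$ of $h$, where $j<k$, is monic, and hence so is $h$.
Define
\[ a:=\varphi[Z_1,\ldots,Z_r]\in\Z[x]. \]
Substituting $Z_i$ for $z_i$ in the polynomial identity~\eqref{eq:alternant} gives $f=ah$.

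For $\zeta\in\mu_n$ we have $a(\zeta)=\varphi[Z_1(\zeta),\ldots,Z_r(\zeta)]$.
This holds whether or not $h(\zeta)=0$, because the divided difference is a polynomial in its
nodes. The formula for $a(\zeta)$ now follows from Proposition~\ref{prop:groups}(1) and
Proposition~\ref{prop:and}.

To see that $a\neq0$, take an integer $x_0\geq2$ so large that all the $Z_i(x_0)$ exceed $q$ and
are distinct. By the mean value theorem for divided differences,
$a(x_0)=\varphi^{(r-1)}(\xi)/(r-1)!$ for some $\xi>q$.
Since $\varphi$ has degree at least $r$ and all its roots lie in $[0,q]$, Rolle's theorem shows
that all roots of $\varphi^{(r-1)}$ lie in $[0,q]$ as well. Thus $a(x_0)\neq0$.
\end{proof}

In particular $f/g=a/(x^n-1)$. This rational function has a simple pole at each $n$-th root of
unity that satisfies $\Phi$, and it has no other pole in $\C$.

\subsection{Assembling the Reduction}

\begin{proposition}\label{prop:main}
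On input $(\Phi,r)$, the procedure in Figure~\ref{fig:reduction} runs in time
$m^{O(r^2+m/r)}$, and its output has the following properties.
\begin{enumerate}
\item The triple $(f,h,n)$ is an instance of {\qct} and $g$ is monic. The following are
equivalent: $\Phi$ is unsatisfiable; $f/h$ vanishes on $\mu_n$; $g$ divides $f$.
\item $\|h\|_0$ and $\|g\|_0$ are at most $m^{O(r^2)}$, and $\|f\|_0\leq m^{O(r^2+m/r)}$.
\item The degrees of $f$, $g$ and $h$ are at most $2^{O(m\log m)}$, and their coefficients have
$m^{O(1)}$ bits.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Correctness.} Every assignment is encoded by an element of $\mu_n$.
So, by Proposition~\ref{prop:quotient}, $\Phi$ is unsatisfiable if and only if $a=f/h$ vanishes
on $\mu_n$. Since $x^n-1$ is monic and has simple roots, this holds if and only if $x^n-1$
divides $a$. Since $h\neq0$, this in turn holds if and only if $g=(x^n-1)h$ divides $f=ah$.

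\emph{Number of terms.} Write $h_i:=V_i(Z_1,\ldots,Z_r)$.
Each of $h,h_1,\ldots,h_r$ is a product of fewer than $r^2$ differences $Z_k-Z_j$.
By Proposition~\ref{prop:groups}(2), such a product has at most
\[ (2q+4)^{r^2}=m^{O(r^2)} \]
terms. Also $\|g\|_0\leq2\|h\|_0$. By Proposition~\ref{prop:groups}(3),
\[ \|f\|_0\leq\sum_{i=1}^r\|\varphi(Z_i)\|_0\,\|h_i\|_0\leq r\cdot m^{O(m/r)}\cdot m^{O(r^2)} . \]

\emph{Degrees and coefficients.} Each $Z_i$ has degree at most $(r+2)n$.
So $f$, $g$ and $h$ have degree at most $(d+r^2)(r+2)n$, which is $2^{O(m\log m)}$
by~\eqref{eq:params}. The $1$-norms of $h$ and of the $h_i$ are at most $(16q+4)^{r^2}$.
We have $\|\varphi\|_1=((q+1)!)^r$, and therefore
\[ \|\varphi(Z_i)\|_1\leq((q+1)!)^r\,(8q+2)^d . \]
The logarithms of these bounds are $m^{O(1)}$.

\emph{Running time.} Lines~1 to~3 take time $m^{O(1)}$.
In Line~4 we compute $h$ and the $h_i$ one factor at a time, and we compute each $\varphi(Z_i)$ by
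Horner's rule. Every intermediate value in Horner's rule has the form $\psi(Z_i)$, with
$\deg\psi\leq d$ and $\|\psi\|_1\leq\|\varphi\|_1$.
Thus all intermediate results obey the bounds just given.
Altogether there are $m^{O(1)}$ additions and multiplications, each on polynomials of size
$m^{O(r^2+m/r)}$.
\end{proof}

Balancing the two terms in the exponent gives the main result.

\theoreduction*
\begin{proof}
Apply Proposition~\ref{prop:main} with $r=\lceil m^{1/3}\rceil$, for which
$r^2+m/r=O(m^{2/3})$.
\end{proof}

\section{Lower Bounds for \sdiv}\label{sec:lower}

We now combine the reduction with Corollary~\ref{cor:eth}.
Each function that occurs inside an $o(\cdot)$ in an exponent below, such as
$\log D/\log\log D$, is unbounded and eventually increasing.
So, when estimating running times, we may replace a parameter by an upper bound for it.

\theolower*
\begin{proof}
The instance produced by Theorem~\ref{theo:reduction} has size at most $S=2^{Cm^{2/3}\log m}$,
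for an absolute constant $C$. We have $\log S/\log\log S=O(m^{2/3})$, and hence
\[ (\log S/\log\log S)^{3/2}=O(m). \]
An algorithm with the stated running time would therefore decide this instance in time
$2^{o(m)}$. The reduction also takes time $2^{o(m)}$.
It is deterministic, and it maps precisely the unsatisfiable formulas to positive instances.
So it can be composed with a deterministic, bounded-error or nondeterministic algorithm for
{\sdiv}, and in each case we contradict Corollary~\ref{cor:eth}.
Finally, $s^{O(1)}=2^{O(\log s)}$ is within the excluded time bound.
\end{proof}

\theoparam*
\begin{proof}
For Item~1, take $r=\lceil m^{1/3}\rceil$ again, so that $s^{O(1)}=2^{o(m)}$.
By Proposition~\ref{prop:main}(3) we have $D\leq2^{O(m\log m)}$, so
$\log D/\log\log D=O(m)$. Thus $D^{o(1/\log\log D)}=2^{o(m)}$.

For Item~2, take $r=\lceil(\log m)^{5/4}\rceil$, which is at most $m$ for large $m$.
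The time taken by the reduction, and hence also $s$, is at most
\[ m^{O(r^2+m/r)}=2^{O(m/(\log m)^{1/4})}=2^{o(m)} . \]
By Proposition~\ref{prop:main}(2) we have $\log t=O(r^2\log m)=O((\log m)^{7/2})$.
Hence $(\log t)^{1/4}=o(\log m)$, and so $2^{2^{(\log t)^{1/4}}}=2^{m^{o(1)}}$.

In both cases we would decide unsatisfiability in time $2^{o(m)}$, contrary to
Corollary~\ref{cor:eth}.
\end{proof}

\subsection{Sparse Integers}\label{sec:integers}

An integer is in \emph{sparse representation} if it is given as a sum
$\sum_j\varepsilon_j2^{e_j}$, where $\varepsilon_j\in\{-1,1\}$ and the exponents $e_j\geq 0$ are
written in binary. Evaluating our polynomials at a suitable power of two preserves the answer,
in spite of carries.

\begin{theorem}\label{theo:integers}
Unsatisfiability of a 3-CNF formula with $m$ clauses reduces, in deterministic time
$2^{O(m^{2/3}\log m)}$, to divisibility of one integer in sparse representation by another.
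Consequently the lower bounds of Theorem~\ref{theo:lower} also hold for this problem.
\end{theorem}
\begin{proof}
Run the reduction with $r=\lceil m^{1/3}\rceil$.
Let $B=2^K$ be the least power of two with $B\geq\max(|c|+2,\,16q+5)$, so that $K=m^{O(1)}$.
Writing each coefficient of $f$ and $g$ in binary gives sparse representations of $f(B)$ and
$g(B)$. These are longer than those of $f$ and $g$ by a factor of at most $m^{O(1)}$.
We claim that $g(B)$ divides $f(B)$ if and only if $\Phi$ is unsatisfiable.

Each factor $Z_k-Z_j$ of $h$ is monic, with coefficients of absolute value at most $16q+4$.
By Cauchy's bound its roots have absolute value less than $16q+5$. Thus $h(B)\neq0$.
It follows that $g(B)$ divides $f(B)$ if and only if $B^n-1$ divides $a(B)$.
Let $\rho=\sum_{k<n}\rho_kx^k\in\Z[x]$ be the remainder of $a$ modulo $x^n-1$.
Then $a(B)\equiv\rho(B)\pmod{B^n-1}$.

If $\Phi$ is unsatisfiable then $\rho=0$, and the claim holds.
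Suppose that $\Phi$ is satisfiable, so that $\rho\neq0$.
By Proposition~\ref{prop:quotient}, $\rho$ takes only the values $0$ and $c$ on $\mu_n$. Hence
\[ |\rho_k|=\Bigl|\frac1n\sum_{\zeta\in\mu_n}\rho(\zeta)\zeta^{-k}\Bigr|\leq|c|\leq B-2 . \]
For $1\leq\ell\leq n$ this gives
\[ \Bigl|\sum_{k<\ell}\rho_kB^k\Bigr|\leq(B-2)\,\frac{B^\ell-1}{B-1}<B^\ell-1 . \]
Taking $\ell=n$ shows that $|\rho(B)|<B^n-1$.
Taking $\ell=\deg\rho$ shows that the lower terms cannot cancel the leading term, so
$\rho(B)\neq0$; this is clear if $\rho$ is constant.
Thus $B^n-1$ does not divide $a(B)$, which proves the claim.
The lower bounds follow as in the proof of Theorem~\ref{theo:lower}.
\end{proof}

\section{An Optimal Algorithm for \qct}\label{sec:quot}

Although the quotient $f/h$ may be very dense, its behaviour at any one root of unity is easy to
determine. We use the theorem of Cheng, Tarasov and Vyalyi~\cite{ctv} that {\sct} can be solved
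deterministically in time polynomial in the size of $f$ and the bit-length of $n$
(see also~\cite[Section~5]{bpsw}). Write $\ord_\alpha f$ for the multiplicity of $\alpha$ as a
root of $f$. The following observation is standard.

\begin{proposition}\label{prop:order}
Given a non-zero $f\in\Z[x]$ in sparse representation and a positive integer $k$ in binary, one
can compute $\ord_{\zeta_k}f$ deterministically in polynomial time.
\end{proposition}
\begin{proof}
Write $f=\sum_{j=1}^tc_jx^{e_j}$, with non-zero $c_j$ and distinct $e_j$, and put
$f_\ell:=\sum_{j=1}^tc_je_j^{\ell}x^{e_j}$ for $\ell\geq0$, where $0^0=1$.
The $\ell$-th derivative of $z\mapsto f(\zeta_ke^z)$ at $z=0$ is $f_\ell(\zeta_k)$.
So $\ord_{\zeta_k}f$ is the least $\ell$ with $f_\ell(\zeta_k)\neq0$.
The Vandermonde matrix $(e_j^\ell)_{0\leq\ell<t,\,1\leq j\leq t}$ is invertible and the vector
$(c_j\zeta_k^{e_j})_j$ is non-zero, so this least $\ell$ is smaller than $t$.
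It can therefore be found by solving $t$ instances of {\sct}, each of polynomial size.
\end{proof}

\theoquot*
\begin{proof}
Every element of $\mu_n$ is a Galois conjugate of $\zeta_k$ for some divisor $k$ of $n$.
Since $f/h$ has rational coefficients, it vanishes on $\mu_n$ if and only if
\[ \ord_{\zeta_k}f>\ord_{\zeta_k}h\qquad\text{for all }k\mid n . \]
The divisors of $n$ can be listed from its prime factorisation, and there are
$n^{O(1/\log\log n)}$ of them~\cite[Theorem~317]{hw}.
By Proposition~\ref{prop:order}, each comparison takes time $s^{O(1)}$.
This gives the upper bound.

For the lower bound, apply Proposition~\ref{prop:main} with $r=\lceil m^{1/3}\rceil$.
The resulting instance $(f,h,n)$ has size $2^{o(m)}$, and the factorisation of $n$ is known from
Line~1. By~\eqref{eq:params} we have $\log n/\log\log n=O(m)$.
An algorithm with running time $s^{O(1)}\cdot n^{o(1/\log\log n)}$ would thus decide
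unsatisfiability in time $2^{o(m)}$, contrary to Corollary~\ref{cor:eth}.
\end{proof}

\end{document}
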